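\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\p}{\varphi}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\ona}{\overline\nabla}
\newcommand{\kp}{\kappa_\psi}
\newcommand{\cL}{\mathcal L}
\newcommand{\bt}{\mathbf t}
\newcommand{\DMCF}{$\psi$MCF}

\title{Type I singularities of the curve shortening flow with a density\\
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miquel and Vi\~nado-Lereu on the curve
shortening flow associated to a density which behaves like $b\ln r$ near a
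geodesic $r=0$. The type I estimate follows from the evolution equation of a
single function. The same equation gives a logarithmic pinching estimate, which
identifies the blow-up with no monotonicity formula, Sturmian theorem or
classification of shrinkers. One hypothesis of the theorem turns out to be
unnecessary, and the first blow-up is already a shrinking line for every real
$b>0$.
\end{abstract}

\section{Introduction}

Let $(\oM,\og)$ be a Riemannian surface and $\psi$ a function on it, the
\emph{density}, which weights lengths by the factor $e^\psi$. For a curve with
unit tangent $\bt$ and unit normal $N$, our sign conventions for the curvature
and the $\psi$-curvature are
\[
\kappa=\langle\ona_\bt\bt,N\rangle,\qquad \kp=\kappa-\langle\ona\psi,N\rangle .
\]
A family of curves $M_t=F(M,t)$ moves by the \emph{curve shortening flow
associated to $\psi$} (\DMCF) if
\begin{equation}\label{flow}
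\frac{\partial F}{\partial t}=\kp N .
\end{equation}

In the Euclidean half plane $r>0$ with $\psi=m\ln r$, this equation governs the
profile of a hypersurface of revolution of $\re^{m+2}$ moving by mean curvature.
The pinching of necks in that case was studied by Huisken \cite{Hu}, Soner and
Souganidis \cite{SS}, and Altschuler, Angenent and Giga \cite{AAG}. Miquel and
Vi\~nado-Lereu \cite{MV} treated surfaces of non-negative curvature and densities
which behave like $b\ln r$, with $b>0$ real. They obtain the type I estimate from
the evolution of two quotients of curvatures. To describe the blow-up they use a
general compactness theorem, a weighted monotonicity formula, the Sturmian
theorem, bounds on all the derivatives of the curvature and, for integer $b$, the
classification of mean convex shrinkers.

The purpose of this paper is to prove their theorem by more elementary means.
After recalling the definitions in section \ref{sDef}, we consider in section
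\ref{sI} the quotient $w$ of the radial speed of the curve by the speed of the
line $r=$ constant through the same point. The maximum principle bounds $w$ above
and below, and this is the type I estimate. In section \ref{sBU} we apply the
maximum principle once more, to $1-w+\alpha\theta^2$, where $\theta$ is the angle
between the curve and those lines. The resulting estimate forces $\theta$ to
vanish in the blow-up, and only an ordinary differential equation is left.

We work in the setting of \cite{MV}. The metric of $\oM$ is
\begin{equation}\label{metric}
\og=dr^2+e^{2\p(r)}dz^2,\qquad\text{with Gauss curvature }
\overline K=-\p''-\p'^2\ge0,
\end{equation}
where $\p$ is smooth and even. The curve $\Gamma=\{r=0\}$ is a geodesic, the
\emph{axis}, and we take $z$ to be its arc length, so that $\p(0)=0$. The density
$\psi=\psi(r)$ is smooth for $r>0$ and, for some $b>0$,
\begin{equation}\label{dens}
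r\psi'\to b,\qquad r^2\psi''\to-b,\qquad r^3\psi'''\to2b
\qquad\text{as } r\to0 .
\end{equation}
Writing $\mathfrak z(f)$ for the first positive zero of $f$ (or $\infty$ if there
is none), we set
\[
\rho=\min\big\{\mathfrak z(\p'+\psi'),\
\sup\{s;\ \psi''+\psi'^2/b\le0\text{ on }]0,s]\}\big\}.
\]
A \emph{graph} is a curve $r=r(z)>0$ with $r(z)$ smooth, and its normal $N$ is
chosen to point towards $\Gamma$. Two kinds of initial graph are allowed:
\begin{itemize}
\item[(i)] $M_0$ is a simple closed curve;
\item[(ii)] $M_0$ is an arc which crosses a region $G=\{a_1\le z\le a_2\}$ and
meets $\partial G$ orthogonally at its ends. The same boundary condition is then
imposed on every $M_t$.
\end{itemize}

\begin{teor}\label{main}
Assume \eqref{metric} and \eqref{dens}. Let $M_0$ be a graph of kind (i) or (ii)
in the band $0<r\le\rho$, with $\kp\ge0$ and $\kp\not\equiv0$. Let $M_t$,
$t\in[0,T[$, be the maximal solution of \eqref{flow} starting from $M_0$. Then:
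\begin{enumerate}
\item $\kp>0$ for $0<t<T$.
\item All the curves $M_t$ are graphs.
\item $T<\infty$ and the flow is of type I (Definition \ref{defI}).
\item Every singular point lies on $\Gamma$. The blow-ups centered at it converge
to the flow of lines $r=\sqrt{-2b\tau}$, $\tau<0$, in the Euclidean plane with
density $\ln r^b$. A new blow-up of this flow gives the line $r=\sqrt b$, which is
a $\ln r^b$-shrinker.
\end{enumerate}
The convergence in point 4 is $C^2$ in space and $C^1$ in time on compact sets.
It is $C^\infty$ if $r^n\psi^{(n)}$ is bounded near $r=0$ for every $n\ge1$.
\end{teor}

\begin{defi}
A curve $F:M\to\re^2$ is an \emph{$f$-shrinker} if $\kappa_f+\langle F,N\rangle=0$.
\end{defi}

\begin{nota}[Comparison with Theorem 1 of \cite{MV}]
That theorem also assumes that $\psi'''/\psi'-2\psi'^2/b^2$ is bounded above near
$r=0$, which we do not need. There the limits are taken along subsequences, and a
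shrinker is obtained only after the second blow-up. It is identified with a line
when $b$ is an integer. (For other values of $b$ the identification could also be
drawn from Kleene and M\o ller \cite{KM}, who observe that their analysis of the
shrinker equation allows any positive exponent.) The regularity of the convergence
is discussed in Remark \ref{smooth}.
\end{nota}

The application to mean curvature flow given in \cite{MV} follows as well.
Consider a smooth rotationally symmetric metric
$dr^2+e^{2\p(r)}dz^2+\sigma(r)^2g_{S^m}$ of non-negative sectional curvature, and
put $\psi=m\ln\sigma$. Then $\psi-m\ln r$ is smooth up to $r=0$, and
$\psi''+\psi'^2/m=m\sigma''/\sigma\le0$. The hypersurface of revolution generated
by a curve has principal curvatures $\kappa$ and $-\langle\ona\psi,N\rangle/m$
($m$ times), so its mean curvature is $H=\kp$. Theorem \ref{main} with $b=m$ gives:

\begin{coro}
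In such a space, consider the hypersurface generated by a graph of kind (i) or
(ii) in $0<r<\mathfrak z(\p'+\psi')$, with $H\ge0$ and $H\not\equiv0$. Its mean
curvature flow is generated by graphs, has $H>0$ for $t>0$, and is of type I with
finite maximal time. At each singular point the blow-ups converge smoothly to a
shrinking round cylinder in $\re^{m+2}$.
\end{coro}

Several ideas used below come from earlier work. Estimating a quotient of
curvatures to get the type I bound goes back to \cite{Hu} and \cite{AAG}, and our
$w$ is a variant of the quotient $-\kp/\langle\ona\psi,N\rangle$ studied in
\cite{MV}. It also recalls the comparison of the time derivative with the reaction
term in Friedman and McLeod \cite{FM}. The plan of bounding a curvature quotient
by the inverse of a logarithm, and integrating the bound along the neck, is that
of Angenent and Knopf \cite{AK} for the Ricci flow (see also \cite{IKS}). Our
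pinching estimate is a quantitative form, for this problem, of the convexity
estimate of Huisken and Sinestrari \cite{HS}, and the addition of $\alpha\theta^2$
is in the spirit of Bernstein's method. We have not found this proof of the
estimate in the literature. No result of these papers is used: we rely only on
the maximum principle and interior regularity for linear parabolic equations.

\section{Type I flows and their blow-up}\label{sDef}

A solution of \eqref{flow} is understood to be classical up to $t=0$ and to lie in
the region $r>0$, where $\psi$ is defined.

\begin{defi}\label{defI}
The flow is of \emph{type I} if, for some constant $C$,
\[
\kappa^2+\frac1b\langle\ona\psi,N\rangle^2\le\frac{C}{T-t}
\qquad\text{on } M\times[0,T[ .
\]
A point $p\in\oM$ is \emph{singular} if the left hand side tends to infinity along
a sequence $(x_j,t_j)$ with $t_j\to T$ and $F(x_j,t_j)\to p$.
\end{defi}

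This includes the blow-up points of \cite{MV}, for which $x_j$ does not depend
on $j$.

Let $p$ be the point $r=0$, $z=z_0$. The \emph{blow-up centered at $p$} with factor
$\lambda$ is the same flow, seen in the metric $\lambda^2\og$ and in the variables
\[
R=\lambda r,\qquad y=\lambda(z-z_0),\qquad \tau=\lambda^2(t-T).
\]
The metric becomes $dR^2+e^{2\p_\lambda(R)}dy^2$ and the density, up to an
irrelevant additive constant, becomes $\psi_\lambda(R)$, where
\[
\p_\lambda(R)=\p(R/\lambda),\qquad
\psi_\lambda(R)=\psi(R/\lambda)-\psi(1/\lambda).
\]
As $\lambda\to\infty$, we have on compact sets
\begin{equation}\label{ambient}
\p_\lambda\to0\ \text{ in } C^\infty(\re),\qquad
\psi_\lambda\to\ln R^b\ \text{ in } C^3(]0,\infty[),
\end{equation}
the second limit by \eqref{dens}. The \emph{new blow-up} of a limit flow consists
in dilating its curve at time $\tau$ by $(-2\tau)^{-1/2}$ and letting $\tau\to0$.

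In \cite{MV} the factors are $\lambda_j=\sqrt{C/(T-t_j)}$, the time variable is
$\tau+C$, and rescaled normal coordinates at $p$ are used instead of $(R,y)$. This
makes no difference, because the change of coordinates tends smoothly to the
identity as $\lambda\to\infty$.

\section{\DMCF\ of graphs and the type I estimate}\label{sI}

\subsection{On the hypotheses and the equation of a graph}

The $\psi$-curvature of the line $r=$ constant is $h(r)$, where
\[
h=\p'+\psi' .
\]
By \eqref{metric}, $\p''\le0$, so $\p'\le\p'(0)=0$ for $r\ge0$. On $]0,\rho[$ we
have $h>0$, hence $\psi'>0$ and $\psi''\le-\psi'^2/b<0$. Thus
\begin{equation}\label{signs}
\p'\le0,\qquad h>0,\qquad h'<0\qquad\text{on } ]0,\rho[ .
\end{equation}
We shall also meet the functions
\[
k=h'-\p'h,\qquad B=k'/h .
\]
By \eqref{dens}, as $r\to0$,
\begin{equation}\label{asym}
rh\to b,\qquad r^2h'\to-b,\qquad r^2k\to-b,\qquad r^2B\to2 .
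\end{equation}
Consequently, for each $r_0<\rho$ there are $c,C>0$ such that, on $]0,r_0]$,
\begin{equation}\label{sizes}
\frac cr\le h\le\psi'\le\frac Cr,\qquad
\frac c{r^2}\le-h'\le\frac C{r^2},\qquad
|k|\le\frac C{r^2},\qquad -C\le B\le\frac C{r^2}.
\end{equation}

For a family of graphs $r=r(z,t)$, define the operator $D$ and the angle
$\theta\in\,]-\pi/2,\pi/2[$ by
\[
D=e^{-\p(r)}\partial_z,\qquad \tan\theta=Dr .
\]
In the rest of the paper, derivatives in $t$ are taken at fixed $z$. In the
orthonormal frame $E=e^{-\p}\partial_z$, $\partial_r$ of $\oM$ we have
$\bt=\cos\theta\,E+\sin\theta\,\partial_r$ and
$N=\sin\theta\,E-\cos\theta\,\partial_r$. The frame is parallel along $\partial_r$,
while $\ona_EE=-\p'\partial_r$ and $\ona_E\partial_r=\p'E$. Since the derivative
with respect to arc length is $\cos\theta\,D$, we obtain
\begin{equation}\label{curv}
\kappa=(\p'-D\theta)\cos\theta,\qquad
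\langle\ona\psi,N\rangle=-\psi'\cos\theta,\qquad
\kp=(h-D\theta)\cos\theta .
\end{equation}
The normal speed of the graphs is $-r_t\cos\theta$, so \eqref{flow} gives
\begin{equation}\label{graph}
r_t=-\frac{\kp}{\cos\theta}=D\theta-h
=\frac{r_{zz}-\p'r_z^2}{r_z^2+e^{2\p}}-\p'-\psi' .
\end{equation}

In case (i), $r$ is periodic in $z$. In case (ii), $r_z=0$ at $z=a_1$ and $z=a_2$,
and even reflection extends $r$ to a periodic classical solution of \eqref{graph}.
So in both cases \emph{we regard $r$ as a periodic function of $z\in\re$}; by
parabolic regularity it is smooth for $t>0$. A blow-up centered at a point of
$\partial G$ refers to this extension. We write $r_{\min}(t)=\min r(\cdot,t)$.

The next lemma, an inequality modelled on Clairaut's relation, turns an upper
bound for $D\theta$ into a bound for the slope.

\begin{lema}\label{slope}
Fix $(z_1,t)$. Let $f\ge0$ be a continuous function such that, at time $t$,
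$D\theta\le f(r)$ wherever $r\le r(z_1,t)$. Then
\[
-\ln\cos\theta(z_1,t)\le\int_{r_{\min}(t)}^{r(z_1,t)}f(s)\,ds .
\]
\end{lema}

\begin{proof}
This is trivial if $r_z(z_1,t)=0$. The change $z\mapsto-z$ preserves $D\theta$, so
we may assume $r_z(z_1,t)>0$. By periodicity, $r_z(\cdot,t)$ has a last zero $z_*$
before $z_1$. On $[z_*,z_1]$ we have $r_z\ge0$, and therefore
\[
(-\ln\cos\theta)_z=\theta_z\tan\theta=r_z\,D\theta\le f(r)\,r_z .
\]
Integrate, using $\theta(z_*,t)=0$.
\end{proof}

\subsection{The proof of points 1 to 3}

\begin{prop}\label{p12}
Points 1 and 2 of Theorem \ref{main} hold, and $T<\infty$.
\end{prop}

\begin{proof}
Being a graph is an open condition, so there is a largest interval $[0,T'[$, with
$0<T'\le T$, on which $M_t$ is a graph. Differentiating \eqref{graph} in $t$, we
see that $r_t$ solves a linear homogeneous equation, which is uniformly parabolic
with bounded coefficients on compact time intervals. At $t=0$ we have $r_t\le0$ and
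$r_t\not\equiv0$. By the strong maximum principle \cite[Chapter 2]{Fr}, $r_t<0$ for
$0<t<T'$. For these times, then, $\kp>0$, $r<\rho$ and $D\theta<h(r)$.

Suppose $T'<T$. Then $r$ has a positive lower bound on $[0,T'[$, and Lemma
\ref{slope} with $f=h$ gives a positive lower bound for $\cos\theta$. Hence $M_t$
is still a graph for $t=T'$ and for slightly later times, a contradiction. So
$T'=T$.

Finally, fix $t_0\in\,]0,T[$ and put $r_0=\max r(\cdot,t_0)<\rho$. For $t\ge t_0$,
at a maximum of $r(\cdot,t)$ we have $D\theta\le0$, so $r_t\le-h(r)\le-h(r_0)$. As
$r$ stays positive, $T\le t_0+r_0/h(r_0)$.
\end{proof}

From now on $t\ge t_0$, so that $r\le r_0$ and \eqref{signs} and \eqref{sizes}
apply. The letters $c$ and $C$ denote positive constants which may change from line
to line and do not depend on $(z,t)$. Define $w>0$ by
\begin{equation}\label{defw}
r_t=-hw,\qquad\text{that is,}\qquad D\theta=h(1-w).
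\end{equation}
We shall use the parabolic operator
\[
\cL=\partial_t-\cos^2\theta\,D^2-\beta D,\qquad
\beta=\Big(\frac{h'+k}{h}-2D\theta\Big)\sin\theta\cos\theta ,
\]
whose chain rule is $\cL\chi(f)=\chi'(f)\cL f-\chi''(f)\cos^2\theta\,(Df)^2$.

\begin{lema}\label{evol}
Let $P=-h'\sin^2\theta-\p'h\cos^2\theta$, which is non-negative by \eqref{signs}.
Then
\begin{align}
\cL r&=-h-\beta\tan\theta,\label{Lr}\\
\cL\theta&=(\p'hw-h')\sin\theta\cos\theta-\beta D\theta,\label{Ltheta}\\
\cL w&=w\big(B\sin^2\theta+2(1-w)P\big).\label{Lw}
\end{align}
\end{lema}

\begin{proof}
Formula \eqref{Lr} follows from \eqref{graph} and $\cos^2\theta\,D^2r=D\theta$. By
\eqref{defw}, $\partial_tD=D\partial_t+\p'hwD$. Differentiating $\tan\theta=Dr$ in
$t$ thus gives
\[
\theta_t=\cos^2\theta\,Dr_t+\p'hw\sin\theta\cos\theta .
\]
Substituting $r_t=D\theta-h$ we get \eqref{Ltheta}. Substituting $r_t=-hw$ instead,
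we get
\[
-\theta_t=h\cos^2\theta\,Dw+kw\sin\theta\cos\theta ,
\]
and therefore
\[
-D\theta_t=h\cos^2\theta\,D^2w+h\beta\,Dw
+w\big(k'\sin^2\theta+k\cos2\theta\,D\theta\big).
\]
On the other hand, differentiating $h(1-w)=D\theta$ in $t$ gives
\[
hw_t=-D\theta_t-(h'+\p'h)\,w\,D\theta .
\]
Since $k\cos2\theta-h'-\p'h=2P$, the last two formulae yield
$h\,\cL w=w(k'\sin^2\theta+2P\,D\theta)$, which is \eqref{Lw}.
\end{proof}

\begin{prop}\label{wbound}
$c\le w\le C$ on $\re\times[t_0,T[$.
\end{prop}

\begin{proof}
Where $w\le1$, \eqref{Lw} and \eqref{sizes} give $\cL w\ge-Cw$. By the maximum
principle,
\[
w\ge\min\{1,\min w(\cdot,t_0)\}\,e^{-C(T-t_0)}>0 .
\]
By \eqref{sizes} there is also a constant $C_1>0$ with $B\le-2C_1h'$, so that
$B\sin^2\theta\le2C_1P$. Hence $\cL w\le0$ where $w\ge1+C_1$, and
$w\le\max\{1+C_1,\max w(\cdot,t_0)\}$.
\end{proof}

\begin{proof}[Proof of point 3]
By Proposition \ref{wbound} and \eqref{sizes}, $-(r^2)_t=2rhw$ lies between two
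positive constants. So $r(\cdot,t)$ converges uniformly, as $t\to T$, to a
continuous function $r(\cdot,T)\ge0$, and
\begin{equation}\label{rate}
c\,(T-t)\le r(z,t)^2\le r(z,T)^2+C\,(T-t).
\end{equation}
By \eqref{curv} and \eqref{defw}, $\kappa=(hw-\psi')\cos\theta$. Therefore
\begin{equation}\label{typeI}
\kappa^2+\frac1b\langle\ona\psi,N\rangle^2\le\frac C{r^2}\le\frac{C}{T-t}.
\end{equation}
On the compact interval $[0,t_0]$ the left hand side is bounded, so the flow is of
type I.
\end{proof}

\section{Convergence of the blow-ups (the proof of point 4)}\label{sBU}

We first show that the positive part of $1-w$ is small near the axis. In
\eqref{Lw}, the term $B\sin^2\theta$ pushes $w$ upwards, but only where
$\theta\ne0$. The evolution of $\theta^2$ contains the term
$-2\cos^2\theta\,(D\theta)^2$, which acts wherever $w\ne1$. A combination of the
two functions profits from both.

\begin{prop}\label{pinch}
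There are $r_1\in\,]0,1[$ and $\Lambda>0$ such that
\[
1-w\le\frac{\Lambda}{|\ln r|}\qquad\text{wherever } r\le r_1 .
\]
\end{prop}

\begin{proof}
Using \eqref{asym}, choose $r_1<\min\{e^{-2},r_{\min}(t_0)\}$ such that
$B\ge1/r^2$ on $]0,r_1]$. We work in the region $r\le r_1$, on which $t>t_0$. Since
$w$ is bounded, \eqref{sizes} gives $|D\theta|\le C/r$,
$|\beta|\le C|\sin\theta\cos\theta|/r$ and $P\le C/r^2$. By \eqref{Lr} and
\eqref{Ltheta},
\[
|\cL r|\le\frac Cr,\qquad |\cL\theta|\le\frac{C|\theta|}{r^2}.
\]
It follows that
\begin{equation}\label{Ltheta2}
\cL(\theta^2)=2\theta\,\cL\theta+2\sin^2\theta\,(D\theta)^2-2(D\theta)^2
\le\frac{C\theta^2-c\,(1-w)^2}{r^2}.
\end{equation}

For $0<\alpha\le1$ put
\[
Q=1-w+\alpha\theta^2,
\]
and note that $Q<1+\pi^2/4<4$. At a point where $Q>0$ we have
$w-1<\alpha\theta^2$. Using also $c\le w\le C$ and $|\sin\theta|\ge2|\theta|/\pi$,
we deduce from \eqref{Lw} that
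\[
\cL(1-w)=-wB\sin^2\theta+2w(w-1)P\le\frac{(-c_1+C\alpha)\,\theta^2}{r^2}.
\]
Together with \eqref{Ltheta2}, this gives
\[
r^2\cL Q\le-(c_1-C\alpha)\,\theta^2-c\,\alpha\,(1-w)^2,
\]
where the positive constants $c_1,c,C$ do not depend on $\alpha$. Fix $\alpha$ so
small that $C\alpha\le c_1/2$. Since $Q^2\le2(1-w)^2+5\theta^2$, there is $c_2>0$
such that
\begin{equation}\label{LQ}
\cL Q\le-c_2\,\frac{Q^2}{r^2}\qquad\text{where } Q>0 .
\end{equation}

Now let $\eta(r)=\Lambda/|\ln r|$. On $]0,e^{-2}]$ we have
$\eta'=\eta^2/(\Lambda r)$ and $\eta''\le0$, so
\begin{equation}\label{Leta}
\cL\eta(r)=\eta'\cL r-\eta''\sin^2\theta\ge-\frac{C_2}{\Lambda}\,\frac{\eta^2}{r^2},
\end{equation}
with $C_2$ independent of $\Lambda$. Choose $\Lambda>C_2/c_2$ so large that
$\eta(r_1)\ge4$. If $Q\ge\eta(r)$ at some point of the region $r\le r_1$, then, by
periodicity, there is a first time at which this happens. At the corresponding point
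$t>t_0$ and $r<r_1$, so $Q=\eta(r)>0$ and $\cL(Q-\eta(r))\ge0$ there. This
contradicts \eqref{LQ} and \eqref{Leta}. Hence $1-w\le Q<\eta(r)$ in the whole
region.
\end{proof}

By \eqref{defw}, the proposition gives $D\theta\le C/(r|\ln r|)$ for $r\le r_1$. We
insert this in Lemma \ref{slope}. As $1/|\ln s|$ is increasing on $]0,1[$, and
$r_{\min}(t)\ge c\sqrt{T-t}$ by \eqref{rate}, we obtain:

\begin{coro}\label{flat}
Wherever $r\le r_1$,
\[
-\ln\cos\theta\le\frac{C}{|\ln r|}\,\ln\frac{Cr}{\sqrt{T-t}} .
\]
\end{coro}

To pass to the limit we use the interior Schauder estimate \cite[Chapter 3]{Fr}.
Let $v$ be a smooth solution of $v_\tau=av_{yy}+f$ in a rectangle, with $a\ge c>0$,
and let $0<\gamma<1$. Then, on a compact subset of the interior, the
$C^{2+\gamma,1+\gamma/2}$ norm of $v$ is bounded in terms of $c$, $\gamma$, the two
sets, $\sup|v|$ and the $C^{\gamma,\gamma/2}$ norms of $a$ and $f$.

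\begin{proof}[Proof of point 4]
Let $p$ be a singular point, with coordinate $z=z_0$. By \eqref{typeI}, $r\to0$
along the sequence which defines $p$. So $p\in\Gamma$ and, by the uniform
convergence of $r(\cdot,t)$, we have $r(z_0,T)=0$. The blow-up with factor $\lambda$
is the graph of
\[
R(y,\tau)=\lambda\,r\big(z_0+y/\lambda,\ T+\tau/\lambda^2\big),
\]
which satisfies
\begin{equation}\label{resc}
R_\tau=\frac{R_{yy}-\p_\lambda'R_y^2}{R_y^2+e^{2\p_\lambda}}
-\p_\lambda'-\psi_\lambda' .
\end{equation}
By \eqref{rate} and Proposition \ref{wbound}, with constants independent of
$\lambda$,
\begin{equation}\label{Rbounds}
R\ge c\sqrt{-\tau},\qquad R(0,\tau)\le C_3\sqrt{-\tau},\qquad |R_\tau|\le C/R .
\end{equation}

Fix $\ell>1$, and let $\Omega=[-\ell,\ell]\times[-\ell,-1/\ell]$ and
$R_*=C_3\sqrt\ell+1$. At the points of $\Omega$ where $R\le R_*$ we have
$r\le R_*/\lambda$ and $r/\sqrt{T-t}\le R_*\sqrt\ell$. For large $\lambda$,
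Corollary \ref{flat} then shows that at these points
\[
|R_y|=e^{\p}|\tan\theta|\le\varepsilon_\lambda,
\qquad\text{where }\varepsilon_\lambda\to0\text{ as }\lambda\to\infty .
\]
As $R(0,\tau)\le R_*-1$, the function $R$ cannot reach the value $R_*$ in $\Omega$
once $\ell\varepsilon_\lambda<1$. Thus, on $\Omega$, the functions $R$ lie between
two positive constants and \emph{$R_y\to0$ uniformly}.

By \eqref{Rbounds}, \eqref{resc} and \eqref{ambient}, $R_\tau$ and $R_{yy}$ are
uniformly bounded on $\Omega$. Taylor's formula for $R(\cdot,\tau)-R(\cdot,\tau')$,
on an interval of length $|\tau-\tau'|^{1/2}$, then gives
$|R_y(y,\tau)-R_y(y,\tau')|\le C|\tau-\tau'|^{1/2}$. So \eqref{resc} has the form
$R_\tau=aR_{yy}+f$, with $a$ bounded away from zero and $a,f$ uniformly H\"older
continuous, and the Schauder estimate applies.

Since $\ell$ is arbitrary, every sequence $\lambda_j\to\infty$ has a subsequence
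along which $R$, $R_y$, $R_{yy}$ and $R_\tau$ converge uniformly on compact subsets
of $\re\times\,]-\infty,0[$. The limit $R^\infty$ is positive and independent of
$y$. By \eqref{resc} and \eqref{ambient}, $R^\infty_\tau=-b/R^\infty$, and by
\eqref{Rbounds}, $R^\infty\to0$ as $\tau\to0$. Hence
\[
R^\infty=\sqrt{-2b\tau}.
\]
This limit does not depend on the sequence, so the whole family converges to it. If
every $r^n\psi^{(n)}$ is bounded near $0$, then all the derivatives of
$\psi_\lambda$ are uniformly bounded on compact subsets of $]0,\infty[$.
Differentiating \eqref{resc} and repeating the Schauder estimate then gives
convergence in $C^\infty$.

Finally, the dilation by $(-2\tau)^{-1/2}$ takes the line $R=\sqrt{-2b\tau}$ to the
line $R=\sqrt b$, for every $\tau<0$. On this line
$\kappa_{\ln R^b}=b/\sqrt b=-\langle F,N\rangle$, so it is a $\ln R^b$-shrinker.
This completes the proof of Theorem \ref{main}.
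\end{proof}

\begin{nota}\label{smooth}
In \cite[Section 3]{MV} the blow-ups are said to subconverge smoothly in space and
time. This does require some control of the higher derivatives of $\psi$, such as
the one in Theorem \ref{main}. For example, take $\p=0$ and, for small $r$,
$\psi=b\ln\sin r+r^8\sin(1/r)$. Then \eqref{dens} holds,
$\psi''+\psi'^2/b\to-b$ and $\psi'''/\psi'-2\psi'^2/b^2\to2$. So a line
$r=$ constant close to the axis satisfies all the hypotheses of \cite{MV}. Its
blow-ups solve $R_\tau=-\psi_\lambda'(R)$, and their $C^\infty$ convergence along a
sequence $\lambda_j\to\infty$ would imply that of $\psi_{\lambda_j}'$. But
$\psi_\lambda^{(9)}(R)=\pm\lambda R^{-10}\cos(\lambda/R)+O(1)$ on compact subsets
of $]0,\infty[$, which is unbounded along every such sequence.
\end{nota}

\end{document}
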